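\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exponential multistability of unimodal delay equations\\ just beyond the boundary of monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be close to a map which has a negative Schwarzian derivative and a superstable $2$-cycle, and let the $2$-cycle of $f$ have a negative multiplier. We prove that, for every large $h$, the equation $x'(t)=-x(t)+f(x(t-h))$ has at least $e^{ch}$ stable, rapidly oscillating, uniformly separated periodic orbits. This applies to the Mackey--Glass equation with any exponent $n>2$ and to the Nicholson and Ikeda equations, on a parameter interval which begins exactly where the feedback ceases to be eventually monotone.
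\end{abstract}

\section{Introduction and main results}

This paper is about the number of attractors of the equation
\begin{equation}\label{eq}
x'(t)=-x(t)+f(x(t-h))
\end{equation}
when the delay $h$ is large. The standard nonlinearities are those of Mackey--Glass, Nicholson and Ikeda:
\begin{equation}\label{models}
f(x)=\frac{\zeta x}{1+x^n}\quad(n>2),\qquad f(x)=\zeta xe^{-x},\qquad f(x)=\zeta\sin x .
\end{equation}
More generally, $f$ will be a perturbation of a function $f_*\in C^3(\I)$, where $\I$ is a compact interval, subject to the hypotheses \textbf{(H)}:

\medskip
\textbf{(H1)} $f_*(a_*)=b_*$ and $f_*(b_*)=a_*$ for some interior points $a_*<b_*$ of $\I$.

\textbf{(H2)} $f_*'(a_*)=0$, and $f_*'<0$ on $(a_*,b_*]$.

\textbf{(H3)} The Schwarzian $Sf_*=f_*'''/f_*'-\frac32(f_*''/f_*')^2$ is negative on $(a_*,b_*)$.
\medskip

Every $f$ which is $C^1$-close to $f_*$ has a unique $2$-cycle $\{a,b\}$ near $\{a_*,b_*\}$ and a unique fixed point $\bar x\in(a,b)$. We write $m=f'(a)f'(b)$ for the multiplier of the cycle. A periodic solution of (\ref{eq}) oscillates \emph{slowly} if the zeros of $x-\bar x$ are more than $h$ apart, and \emph{rapidly} otherwise.

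Our aim is to settle the multistability problem \textbf{(M)}: \emph{can Eq.~(\ref{eq}), with a fixed nonlinearity from (\ref{models}), have stable rapidly oscillating periodic solutions, and can their number grow exponentially with the delay?} The problem comes from the numerical work of Ikeda and his collaborators \cite{ika,im}, who found a large number of coexisting higher harmonics and proposed to store information in them. Exponential growth means that the storage capacity is proportional to the delay. For further simulations and experiments, see \cite{amil,lml,ml}.

A positive answer requires some loss of monotonicity. Let $x_c$ denote the first positive critical point of a function from (\ref{models}).

\begin{prop}[\cite{mps,rw}]\label{mono}
Let $f$ be the Mackey--Glass or the Nicholson nonlinearity, with $f(x_c)>x_c$ and $f^2(x_c)>x_c$. Then, for every $h$, all positive solutions of (\ref{eq}) eventually stay in the region where $f'<0$, and all rapidly oscillating periodic solutions are unstable.
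\end{prop}

For each family in (\ref{models}), the inequality $f^2(x_c)>x_c$ is lost at a value $\zeta=\zeta_*$ at which $f$ satisfies \textbf{(H)}; see Section~\ref{last}. We call $\zeta_*$ the boundary of monotonicity. The negative feedback condition alone is not an obstacle:

\begin{prop}[\cite{il}]
There are first order delay equations with piecewise constant negative feedback which have an asymptotically stable rapidly oscillating periodic solution. This solution persists when the feedback is suitably smoothed.
\end{prop}

\begin{rem}
Further specially designed nonlinearities are studied in \cite{stoffer,vas}. For the Mackey--Glass equation with large $n$, stable periodic orbits are constructed in \cite{bkv,bks}, one for each admissible set of parameters. In \cite{swly,yp}, a given periodic solution is shown to reappear at larger delays. The number of coexisting orbits obtained in this way is proportional to $h$, and their stability depends on spectral conditions which are checked numerically. The work closest to ours is that of Nizette \cite{niz}. His semi-analytical theory relates the stability of odd harmonic square waves to the way in which they approach or leave their plateaus. We know of no published proof of either part of \textbf{(M)}.
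\end{rem}

Our main result answers both parts in the affirmative.

\begin{thm}\label{T1}
Assume \textbf{(H)}. There is a neighbourhood $\mathcal U$ of $f_*$ in $C^1(\I)$ with the following property. If $f\in\mathcal U\cap C^3(\I)$ and $m<0$, then there are $c,C,h_0>0$ such that, for every $h\ge h_0$, Eq.~(\ref{eq}) has a family of at least $e^{ch}$ periodic orbits, each of which satisfies:
\begin{enumerate}
\item[(1)] The Floquet multiplier $1$ is algebraically simple, and the Floquet exponents of all other multipliers have real parts at most $-ch^{-3}$. In particular, the orbit is exponentially stable with asymptotic phase.
\item[(2)] The function $x-\bar x$ changes sign in every interval of length $C$.
\item[(3)] Some point of the orbit is at distance at least $(b-a)/2$, in $C[-h,0]$, from all other orbits of the family.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For each family in (\ref{models}) there is $\zeta^*>\zeta_*$ such that the conclusions of Theorem~\ref{T1} hold for all $\zeta\in(\zeta_*,\zeta^*)$.
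\end{cor}

\begin{rem}\
\begin{enumerate}
\item[(a)] By Proposition~\ref{mono}, the left endpoint $\zeta_*$ cannot be lowered for the Mackey--Glass and Nicholson equations.
\item[(b)] The exponential order is optimal for families satisfying (3). Indeed, periodic solutions with values in $\I$ have a Lipschitz constant independent of $h$. Hence a $(b-a)/2$-separated set of their segments has at most $e^{Ch}$ elements.
\end{enumerate}
\end{rem}

The plan of the proof resembles that of Liz, E.~Trofimchuk and S.~Trofimchuk \cite{ltt}, who crossed another delay independent boundary, that of absolute stability. They located the solutions by means of the interval map and its Schwarzian, estimated the borderline linear equation with explicit dependence on $h$, and concluded by contraction. We take analogous steps around a chain of transition layers instead of an equilibrium. The decay rate $h^{-3}$ found in \cite{ltt} reappears in Theorem~\ref{T1}.

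To describe the layers, we use the maximum norm on $\C^2$, and for $U=(u_0,u_1)$ we put
\[
JU=(u_1,u_0),\qquad F(U)=(f(u_1),f(u_0)),\qquad (K_rU)(t)=\int_0^\infty e^{-s}U(t+r-s)\,ds .
\]
The map $F$ commutes with $J$ and fixes $P=(a,b)$, and $F'(P)^2=mI$. For bounded $U$, the transition layer system $U'(t)+U(t)=F(U(t+r))$ of \cite{clm,mpn} is equivalent to
\begin{equation}\label{layer}
U=K_rF(U).
\end{equation}

\begin{thm}\label{T2}
The neighbourhood $\mathcal U$ can be chosen so that the following holds for every $f\in\mathcal U\cap C^3(\I)$ with $m<0$. There are $r>0$, a solution $\Phi$ of (\ref{layer}), and a solution $E(t)=qe^{\lambda t}\ne0$ of $E'(t)+E(t)=F'(P)E(t+r)$, where $\lambda=-\alpha+i\omega$, $|\alpha-1|<1/4$ and $0<\omega<1/4$, such that:
\begin{enumerate}
\item[(1)] $\Phi(t)=P+O(e^{2t})$ as $t\to-\infty$, and $J\Phi(t)=P+\Re E(t)+o(e^{-\alpha t})$ as $t\to+\infty$. Both formulas may be differentiated once, and $\Phi''(t)=O(e^{-\alpha|t|})$.
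\item[(2)] For some $\rho\in(\sqrt{|m|},1)$, the spectrum of $A=K_rF'(\Phi)$ on $C_b(\R,\C^2)$ meets the set $\Sigma=\{\nu:\Re\nu\ge0,\ |\nu|\ge\rho\}$ only in the algebraically simple isolated eigenvalue $1$. Its spectral projection is $Z\mapsto\ell(Z)\Phi'$, where $\ell$ is a real functional and
\begin{equation}\label{ell}
|\ell(Z)|\le C\sup_t e^{-|t|/2}|Z(t)| .
\end{equation}
\item[(3)] The number $\kappa=\ell\big(K_r[(F'(\Phi)-F'(P))E]\big)$ is not zero.
\item[(4)] Let $\Lambda=2\pi/\omega$. For some $T\in(0,\Lambda/8)$, both $\Phi(-t)$ and $J\Phi(t)$ are within $(b-a)/8$ of $P$ for all $t\ge T$.
\end{enumerate}
\end{thm}

The influence of a layer on the next one, at distance $d$, is measured by $g(d)=\Re(\kappa e^{\lambda d})$. Let $D$ be a large number with $g(D)=0<g'(D)$, and put $\eps=e^{-\alpha D}$. We call a sequence $(\xi_j)_{j\in\Z}$ \emph{admissible} if
\[
d_j:=\xi_j-\xi_{j-1}=D+\sigma_j\Lambda+s_j,\qquad \sigma_j\in\{0,1\},\quad |s_j|\le1/2 .
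\]
In this case
\begin{equation}\label{gamma}
g(d_j)=\eps|\kappa|e^{-\alpha(\sigma_j\Lambda+s_j)}\sin\omega s_j,\qquad \gamma_j:=g'(d_j)\in[\eps/C,\,C\eps].
\end{equation}
The layer $\Phi_j(t)=J^j\Phi(t-\xi_j)$ joins $P_j=J^jP$ to $P_{j+1}$. We put
\[
W=P+\sum_{j\ge0}(\Phi_j-P_j)+\sum_{j<0}(\Phi_j-P_{j+1}),
\]
\[
\|Z\|_k=\sup_te^{-|t-\xi_k|/D}|Z(t)|,\qquad \ell_k(Z)=\ell\big(J^kZ(\cdot+\xi_k)\big).
\]
Here $\ell$ is extended by (\ref{ell}) to all continuous $Z=o(e^{|t|/2})$. The identity $\ell A=\ell$ is preserved by this extension.

In statements about admissible sequences, $D$ is always sufficiently large and the constants $C$ depend only on $f$ and on the number $C_1$ below. The symbol $o(1)$ denotes a quantity which tends to zero as $D\to\infty$, uniformly in all other data. In particular, the following linear estimate does not depend on the number of layers per delay interval.

\begin{thm}\label{T3}
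Fix $C_1>0$. Let $(\xi_j)$ be admissible, and let $U=K_{r+v}F(U)$, where
\begin{equation}\label{close}
|v|+\|U-W\|_\infty\le C_1\eps .
\end{equation}
Put $\A=K_{r+v}F'(U)$ and $\eta_k(Z)=\ell_k(Z)/\ell_k(U')$. If $Z$ is continuous, $\|Z\|_k<\infty$ and $H=Z-\A Z$, then
\begin{gather}
\gamma_k\big(\eta_k(Z)-\eta_{k-1}(Z)\big)=\eta_k(H)+o(1)\|H\|_k,\label{phase}\\
\|Z-\eta_k(Z)U'\|_k\le C\eps^{-1}\|H\|_k .\label{shape}
\end{gather}
\end{thm}

\begin{rem}
The locking of fronts by oscillating tails is a classical idea \cite{cer}. So is the reduction of existence and stability questions to the positions of the fronts \cite{lin,sand,zm}. The points specific to this paper are the verification of all nondegeneracy conditions, and a stability proof for arbitrarily long, irregular, closed chains with a fixed $D$.
\end{rem}

Theorems~\ref{T2}, \ref{T3} and \ref{T1} are proved in Sections 2, 3 and 4, respectively. Section~\ref{last} contains the proof of Corollary~\ref{cor} and some questions which remain open.

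\section{Proof of Theorem \ref{T2}}

We shall often use that $K_{r+v}Z=(K_rZ)(\cdot+v)$ and $(K_rZ)'=Z(\cdot+r)-K_rZ$. In particular, $\|K_{r+v}-K_r\|\le2|v|$ on $C_b$. We begin with an averaging lemma.

\begin{lem}\label{aver}
Let $\theta>1$, and let $X$ be a bounded random variable with $\Ex X\ge0$. If $w:\R\to[0,\infty)$ is nondecreasing and $w(t)\ge\theta\,\Ex w(t+X)$ for $t\le t_0$, then $w=0$ on $(-\infty,t_0)$.
\end{lem}

\begin{proof}
Let $|X|\le M$. For $t_1<t_0$,
\[
(\theta-1)\int_{t_1}^{t_0}w\,dt\le\theta\int_{t_1}^{t_0}\big(w(t)-\Ex w(t+X)\big)\,dt\le2\theta Mw(t_0+M).
\]
Thus $w_1(t)=\int_{-\infty}^tw$ is finite, and it satisfies the same hypotheses as $w$. So does the convex function $w_2(t)=\int_{-\infty}^tw_1$. By Jensen's inequality, $w_2(t_0)\ge\theta w_2(t_0+\Ex X)\ge\theta w_2(t_0)$. Hence $w_2(t_0)=0$.
\end{proof}

In the next two lemmas $f=f_*$, and we omit the asterisks. The existence of monotone layers goes back to \cite{clm,mpn}. For completeness we give a proof, using the dilation device of \cite{fz}.

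\begin{lem}\label{exist}
For some $r>0$, Eq.~(\ref{layer}) has a solution $\Phi=(\varphi_0,\varphi_1)$ with $\Phi(-\infty)=P$, $\Phi(+\infty)=JP$, $a<\varphi_i<b$ and $\varphi_0'\ge0$.
\end{lem}

\begin{proof}
By \textbf{(H3)}, $Sf^2<0$ on $(a,b)$, so $((f^2)')^{-1/2}$ is strictly convex there. By Rolle's theorem, it takes the value $1$ between any two fixed points of $f^2$. Therefore $a,\bar x,b$ are the only fixed points of $f^2$ in $[a,b]$, $f'(\bar x)<-1$, and $f^2(x)>x$ on $(\bar x,b)$.

On functions with values in $[a,b]$, define $Qu=K_0f(K_0f(u))$. The operator $Q$ is order preserving, commutes with translations, and is continuous under pointwise convergence. Each $Qu$ has Lipschitz constant $b-a$.

Fix $a'\in(a,\bar x)$ and $b'\in(\bar x,b)$. Let $\underline u$ equal $a$ for $t<t_1$ and $b'$ for $t\ge t_1$. Since $f^2(b')>b'$, there is $M>0$, independent of $t_1$, such that $Q\underline u\ge b'$ on $[t_1+M,\infty)$. For $\vartheta\in(0,1)$, take $t_1=M/\vartheta$ and put $Q_\vartheta u(t)=Qu((1+\vartheta)t)$. Let $\overline u$ equal $a$ for $t\le0$ and $b$ for $t>0$. Then
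\[
\underline u\le Q_\vartheta\underline u\le Q_\vartheta\overline u\le\overline u .
\]
Hence the iterates of $\overline u$ decrease to a nondecreasing fixed point $u_\vartheta\ge\underline u$ of $Q_\vartheta$. Choose $0<t^-<t^+\le M/\vartheta$ with $u_\vartheta(t^-)=a'$ and $u_\vartheta(t^+)=b'$. Along a sequence $\vartheta\to0$, we have $\vartheta t^\pm\to s^\pm$, and $u_\vartheta(\cdot+t^\pm)\to u^\pm$ locally uniformly. In the limit,
\[
u^\pm=(Qu^\pm)(\cdot+s^\pm),\qquad 0\le s^-\le s^+,\qquad u^-(0)=a',\quad u^+(0)=b'.
\]
The limits of $u^\pm$ at infinity are fixed points of $f^2$. So one of these functions joins $a$ to $b$, unless $u^-(+\infty)=u^+(-\infty)=\bar x$.

To exclude this case we need two observations. First, suppose that $u=(Qu)(\cdot+s)$ lies on one side of a fixed point $p$ of $f^2$, and $u(t_2)\neq p$. Since $f$ is strictly monotone and the kernel of $K_0$ is positive,
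\begin{equation}\label{pos}
u\ne p\ \text{ on }(t_2-s,\infty),\quad\text{and hence on all of $\R$ if $s>0$.}
\end{equation}
Second, choose $\chi\in(1,|f'(\bar x)|)$ and $M_1$ with $\theta:=\chi^2(1-e^{-M_1})^2>1$. Let $X$ be the sum of two independent random variables with density proportional to $e^{-s}$ on $[0,M_1]$. Suppose that $u$ lies on one side of $\bar x$ and tends to $\bar x$ at one end of $\R$. Restricting both integrals in $Q$ to $[0,M_1]$, we get
\[
|Qu(t)-\bar x|\ge\theta\,\Ex|u(t-X)-\bar x|\quad\text{near that end.}
\]

Now let $u^-(+\infty)=u^+(-\infty)=\bar x$. If $s^+\ge\Ex X$, then Lemma~\ref{aver}, applied to $u^+-\bar x$ and $s^+-X$, gives $u^+=\bar x$ near $-\infty$. Otherwise $s^-<\Ex X$, and the same lemma, applied to $\bar x-u^-(-t)$ and $X-s^-$, gives $u^-=\bar x$ near $+\infty$. Both conclusions contradict (\ref{pos}).

We have found a nondecreasing function $\varphi_0=(Q\varphi_0)(\cdot+2r)$, with $r\ge0$, which joins $a$ to $b$. Put $\varphi_1=K_rf(\varphi_0)$. If $r=0$, then $\Phi$ solves the ordinary system $U'=-U+F(U)$, for which $P$ is asymptotically stable. This is incompatible with $\Phi(-\infty)=P$. Thus $r>0$, and (\ref{pos}) gives the strict inequalities.
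\end{proof}

\begin{lem}\label{spec}
Let $A=K_rF'(\Phi)$, with $\Phi$ as in Lemma~\ref{exist}. Then $A^2$ is compact on $C_b(\R,\C^2)$ and $1$ is an algebraically simple eigenvalue of $A$. For some $\rho<1$, the spectrum of $A$ lies in $\{-1,1\}\cup\{|\nu|<\rho\}$.
\end{lem}

\begin{proof}
The operator $A^2$ is diagonal. Its first entry is
\[
Gz(t)=K_r\big[f'(\varphi_1)K_r(f'(\varphi_0)z)\big](t)=\int_{-\infty}^{t+2r}k(t,s)z(s)\,ds,\qquad k>0 .
\]
We have $G1(\pm\infty)=f'(a)f'(b)=0$, and $G$ maps bounded sets to uniformly Lipschitz sets. So $G$ is compact, with range in $C_0(\R)$. The same holds for the second entry.

Since $G\varphi_0'=\varphi_0'$, the inequality $\varphi_0'(t_1)>0$ implies $\varphi_0'>0$ on $(t_1-2r,\infty)$. Hence $\varphi_0'>0$ everywhere. By the Krein--Rutman theorem, there is a nonzero finite positive measure $\psi$ with $G^*\psi=r_G\psi$, where $r_G\ge1$ is the spectral radius of $G$ on $C_0(\R)$. Testing against $\varphi_0'$ gives $r_G=1$. If $t$ belongs to the support of $\psi$, then $G^*\psi=\psi$ shows that the support contains $(-\infty,t+2r)$. So the support is $\R$.

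Let $Gz=\mu z$, with $z\neq0$ and $|\mu|=1$. The function $G|z|-|z|$ is nonnegative and has $\psi$-integral zero, so it vanishes. As $k>0$, the argument of $z$ is constant on $\{z\ne0\}$. Thus $\mu=1$ and $\psi(z)\ne0$, which also shows that the eigenspace is one-dimensional. The equation $Gz-z=\varphi_0'$ has no solution, because $\psi(\varphi_0')>0$.

As $A^2$ is compact, the nonzero spectrum of $A$ consists of eigenvalues of finite multiplicity, which can accumulate only at $0$. If $AZ=\nu Z$ with $\nu\neq0$, then $z_0$ determines $z_1$, and $Gz_0=\nu^2z_0$. Also, $AZ-Z=\Phi'$ would imply $Gz_0-z_0=2\varphi_0'$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We denote the objects just constructed by $r_*,\Phi_*,A_*$, and write the spectral projection of $A_*$ at $1$ as $\ell_*(\cdot)\Phi_*'$. The neighbourhood $\mathcal U$ will be reduced finitely many times. Note that $m\to0$ as $f\to f_*$.

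\emph{Persistence.} In the space of continuous functions with limits at $\pm\infty$, consider the system $U-K_rF(U)=0$, $\ell_*(U-\Phi_*)=0$. The left-hand sides and their derivatives in $(U,r)$ are continuous in $(U,r,f)$, where $f\in C^1(\I)$. The derivative at $(\Phi_*,r_*,f_*)$ is
\[
(Z,v)\mapsto\big(Z-A_*Z-v\Phi_*',\ \ell_*(Z)\big).
\]
By Lemma~\ref{spec}, it is injective and Fredholm of index zero. The implicit function theorem gives a solution $(\Phi,r)$ which tends to $(\Phi_*,r_*)$ as $f\to f_*$. The limits of $\Phi$ are fixed points of $F$, so they are $P$ and $JP$. Moreover, $A\to A_*$ in norm and $A\Phi'=\Phi'\ne0$. Perturbation of a simple isolated eigenvalue now gives (2), except for (\ref{ell}).

\emph{The tails.} Let $|m|<e^{-4r}$, and put $S(t)=\sup_{s\le t}|\Phi(s)-P|$. Using (\ref{layer}) twice, together with the mean value theorem, we find $S(t)\le e^{-4r}S(t+2r)$ near $-\infty$. Hence $S(t)=O(e^{2t})$.

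The function $V(t)=J\Phi(-t)$ solves the retarded equation $V'(t)=V(t)-F(V(t-r))$ and tends to $P$ as $t\to-\infty$. The characteristic roots at $P$ are the numbers $-z$ with
\[
(z+1)^2=me^{2rz}.
\]
Let $|m|<1/16$. If $\Re z\le0$, then $|z+1|\le\sqrt{|m|}<1/4$. By Rouch\'e's theorem there are exactly two such $z$, and they are not real because $m<0$. Call them $\lambda=-\alpha+i\omega$ and $\bar\lambda$, where $0<\omega\le\sqrt{|m|}$.

Thus $P$ is hyperbolic. For $t$ near $-\infty$, the segments of $V$ lie on its local unstable manifold, which is a graph over the two-dimensional unstable eigenspace and is tangent to it \cite[Section 10.1]{hl}. Their complex coordinate $w(t)$ in this eigenspace is not zero, since $V$ is not constant. It satisfies $w'=-\lambda w+O(|w|^2)$ and decays exponentially as $t\to-\infty$. Integrating $w'/w$, we see that $w(t)e^{\lambda t}$ has a nonzero limit. This proves the expansion of $J\Phi$, with $q\ne0$. The statements on $\Phi'$ and $\Phi''$ follow from $\Phi'=-\Phi+F(\Phi(\cdot+r))$. So (1) holds.

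Since $\Phi$ is uniformly close to $\Phi_*$, the number $T$ in (4) can be chosen independently of $f$. As $\Lambda\ge2\pi/\sqrt{|m|}$, we obtain (4).

\emph{Proof of (\ref{ell}).} By (1) and the identities $F'(P)^2=F'(JP)^2=mI$,
\[
|F'(\Phi(t_1))F'(\Phi(t_2))-mI|\le Ce^{(|t_1-t_2|-|t_2|)/2}.
\]
Hence $B=A^2-mK_r^2$ satisfies $\|BZ\|_\infty\le C\sup_te^{-|t|/2}|Z(t)|$. In this weighted norm, $K_r$ has norm at most $2e^{r/2}$, so $(I-mK_r^2)^{-1}$ is bounded if $4e^r|m|<1$. Finally, $\ell A^2=\ell$ gives $\ell=\ell B(I-mK_r^2)^{-1}$.

\emph{Proof of (3).} Consider the variational system
\begin{equation}\label{var}
Y'(t)+Y(t)=F'(\Phi(t+r))Y(t+r).
\end{equation}
We claim that its solutions on $\R$ which are bounded at $+\infty$ form a space of dimension at most two. Choose $t_0$ with
\[
\sup_{t\ge t_0}|f'(\varphi_0(t))|\cdot\sup_{t\ge t_0}|f'(\varphi_1(t))|<1 .
\]
If such a solution has $Y(t_0)=0$, then $Y(t)=\int_{t_0}^te^{s-t}F'(\Phi(s+r))Y(s+r)\,ds$. Estimating each component by the other, we get $Y=0$ on $[t_0,\infty)$. Solving backwards in steps of length $r$ gives $Y=0$ on $\R$. This proves the claim.

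The function $(F'(\Phi)-F'(P))E$ is bounded, by (1). If $\kappa=0$, then (2) provides a bounded $Z$ with $Z-AZ=K_r[(F'(\Phi)-F'(P))E]$. Then $Z+E$, its complex conjugate and $\Phi'$ solve (\ref{var}) and are bounded at $+\infty$. They are linearly independent, because no nontrivial combination of $E$ and $\bar E$ is bounded at $-\infty$. This contradicts the claim.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In the two lemmas of this section, $U$ is any continuous function satisfying (\ref{close}), not necessarily a solution, and $\A=K_{r+v}F'(U)$. For a sequence $z=(z_j)$ we put
\[
\|z\|_k=\sup_je^{-|\xi_j-\xi_k|/D}|z_j|,\qquad \Pi z=\sum_jz_j\Phi_j' .
\]
For functions and for sequences, $\|\cdot\|_j\le e^{|\xi_j-\xi_k|/D}\|\cdot\|_k$, and $\sup_k\|\cdot\|_k$ is uniformly equivalent to the supremum norm. The maps $K_{r+v}$, $\A$, $\Pi$ and $\ell_k$ have norms at most $C$ with respect to $\|\cdot\|_k$. From (\ref{ell}) we also obtain the following localization principle.

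\medskip
\textbf{(L)} If $\|Z\|_k\le C$ and $Z(\xi_k+\cdot)=o(1)$ on every bounded interval, then $\ell_k(Z)=o(1)$ and $\ell_k(K_{r+v}Z)=o(1)$.

\begin{lem}\label{inter}
We have
\begin{align}
&\ell_k(\Pi z)=z_k+o(1)\|z\|_k,\qquad \ell_k(Z-\A Z)=o(1)\|Z\|_k,\label{i1}\\
&\|(I-\A)\Pi z\|_k\le C\eps\|z\|_k,\label{i2}\\
&\ell_k\big((I-\A)\Pi z\big)=-\gamma_kz_{k-1}+O(\eps)|z_k|+o(1)\eps\|z\|_k .\label{i3}
\end{align}
Moreover, the function $H_0=K_{r+v}F(W)-W$ satisfies
\begin{equation}\label{i4}
\|H_0\|_\infty\le C\eps,\qquad \ell_k(H_0)=v+g(d_k)+o(1)\eps .
\end{equation}
\end{lem}

\begin{proof}
For every $i$,
\[
W=\Phi_i+\sum_{j>i}(\Phi_j-P_j)+\sum_{j<i}(\Phi_j-P_{j+1}).
\]
So, after translating, renumbering and applying $J^k$, we may assume that $k=0$ and $\xi_0=0$. On bounded intervals we then have $U=\Phi+o(1)$ and $\Pi z=z_0\Phi'+o(1)\|z\|_0$. Also $\ell(Z-\A Z)=\ell((A-\A)Z)$, where
\[
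(A-\A)Z=(K_r-K_{r+v})F'(\Phi)Z+K_{r+v}(F'(\Phi)-F'(U))Z .
\]
Thus (\ref{i1}) follows from \textbf{(L)}.

On $[\xi_{i-1},\xi_i]$, put $X^-=\Phi_{i-1}-P_i$ and $X^+=\Phi_i-P_i$. By Theorem~\ref{T2}(1), on this interval
\begin{equation}\label{glob}
W=P_i+X^-+X^++O(\eps),\qquad \big(|X^-|+|\Phi_{i-1}'|\big)\big(|X^+|+|\Phi_i'|\big)\le C\eps .
\end{equation}
On bounded intervals we have the more precise formulas
\begin{equation}\label{loc}
\Phi_{-1}-P=\Re(e^{\lambda d_0}E)+o(1)\eps,\qquad \Phi_{-1}'=\Re(\lambda e^{\lambda d_0}E)+o(1)\eps .
\end{equation}
There the tails of the layers with $j\ne-1,0$, and their derivatives, add up to $O(e^{-2D}+\eps^2)=o(1)\eps$. This remains true when the $j$-th term is multiplied by $e^{|\xi_j|/D}$.

Since $\Phi_j'=K_rF'(\Phi_j)\Phi_j'$,
\[
(I-\A)\Pi z=\sum_jz_j\big(\Phi_j'-\Phi_j'(\cdot+v)\big)-K_{r+v}\sum_jz_j\big(F'(U)-F'(\Phi_j)\big)\Phi_j' .
\]
Let $\|z\|_0=1$. The first sum has norm $O(|v|)$. In the second sum, for $t\in[\xi_{i-1},\xi_i]$, the terms $j=i-1,i$ are $O(\eps e^{|t|/D})$ by (\ref{close}) and (\ref{glob}). The same bound holds for the sum of the remaining terms, since for them $|t-\xi_j|\ge D-1/2$. This proves (\ref{i2}).

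By (\ref{i2}), it suffices to prove (\ref{i3}) when $z_0=0$. On bounded intervals, the first sum is then $O(\eps^2)$, and by (\ref{loc}) the second equals
\[
z_{-1}(F'(\Phi)-F'(P))\Re(\lambda e^{\lambda d_0}E)+o(1)\eps .
\]
The leading term here is $O(\eps)$ on all of $\R$. Hence \textbf{(L)} applies to the remainders divided by $\eps$. Since $\Re(\kappa\lambda e^{\lambda d_0})=\gamma_0$, we get (\ref{i3}).

Finally, define $\widetilde W$ by the same series as $W$, with $F(\Phi_j)$ in place of $\Phi_j$, and put $R=F(W)-\widetilde W$. Then $K_r\widetilde W=W$, so
\[
H_0=W(\cdot+v)-W+K_{r+v}R=vW'+K_{r+v}R+O(\eps^2).
\]
On $[\xi_{i-1},\xi_i]$, (\ref{glob}) gives
\[
R=F(P_i+X^-+X^+)-F(P_i+X^-)-F(P_i+X^+)+F(P_i)+O(\eps)=O(\eps).
\]
On bounded intervals, (\ref{loc}) gives $R=(F'(\Phi)-F'(P))\Re(e^{\lambda d_0}E)+o(1)\eps$. Also $\ell(W')=1+o(1)$, by (\ref{i1}). Now (\ref{i4}) follows from \textbf{(L)}.
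\end{proof}

\begin{lem}\label{apriori}
If $\nu\in\Sigma$, $Z$ is continuous and $\|Z\|_k<\infty$, then
\[
\|Z\|_k\le C\big(\|\nu Z-\A Z\|_k+\|(\ell_j(Z))_j\|_k\big).
\]
\end{lem}

\begin{proof}
The estimate is obvious for large $|\nu|$. If it fails, there is a sequence of data with $D_n\to\infty$, $\nu_n\to\nu\in\Sigma$ and $\|Z_n\|_k=1$, along which the expression in parentheses tends to zero. Choose $t_n$ such that the function
\[
Y_n(t)=e^{-|t_n-\xi_k|/D_n}Z_n(t+t_n)
\]
satisfies $|Y_n(0)|\ge1/2$. We have $|Y_n(t)|\le e^{|t|/D_n}$. Since $Z_n-\nu_n^{-1}\A Z_n\to0$ in norm, the functions $Y_n$ are locally uniformly Lipschitz up to errors which tend to zero locally uniformly. So a subsequence converges locally uniformly to a function $Y$ with $|Y|\le1$ and $Y(0)\ne0$.

Suppose first that the distance from $t_n$ to the set $\{\xi_j\}$ tends to infinity. Then, up to the symmetry $J$, we get $\nu Y=K_rF'(P)Y$. Hence $\nu^2Y=mK_r^2Y$, which is impossible because $|m|<\rho^2$. Otherwise we may assume that $t_n-\xi_{j_n}$ converges for suitable $j_n$. Up to a translation and the symmetry $J$, we then get $\nu Y=AY$ and $\ell(Y)=0$. This contradicts Theorem~\ref{T2}(2).
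\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $\A U'=U'$ and $U'=-U+F(U(\cdot+r+v))$. The second identity and \textbf{(L)} give $\ell_j(U')=1+o(1)$. Put $\delta_j=\eta_j(Z)-\eta_{j-1}(Z)$ and $Z_k=Z-\eta_k(Z)U'$. Then $Z_k-\A Z_k=H$ and $\|\delta\|_k<\infty$. Summing a geometric series, we find
\[
\|(\ell_j(Z_k))_j\|_k\le C\|\delta\|_k .
\]
By (\ref{i1}), the map $z\mapsto(\ell_j(\Pi z))_j$ differs from the identity by $o(1)$ in the norm $\|\cdot\|_k$. We can therefore write $Z_k=\Pi z+V$, where $\ell_j(V)=0$ for all $j$, and
\[
\|z\|_k\le C\|\delta\|_k,\qquad z_k=o(1)\|\delta\|_k,\qquad z_{k-1}=-\delta_k+o(1)\|\delta\|_k .
\]
Now $H=(I-\A)\Pi z+(I-\A)V$. Lemma~\ref{apriori} and (\ref{i2}) give $\|V\|_k\le C(\|H\|_k+\eps\|\delta\|_k)$. Applying $\ell_k$ and using (\ref{i1}) and (\ref{i3}), we obtain
\begin{equation}\label{pre}
\gamma_k\delta_k=\ell_k(H)+o(1)\big(\|H\|_k+\eps\|\delta\|_k\big).
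\end{equation}
This holds with any index $j$ in place of $k$. Multiply that version by $e^{-|\xi_j-\xi_k|/D}$ and take the supremum over $j$. By (\ref{gamma}), $\eps\|\delta\|_k\le C\|H\|_k+o(1)\eps\|\delta\|_k$, and so $\eps\|\delta\|_k\le C\|H\|_k$. Inserting this in (\ref{pre}) gives (\ref{phase}). Lemma~\ref{apriori}, applied to $Z_k$, gives (\ref{shape}).
\end{proof}

\section{Proof of Theorem \ref{T1}}

From now on $N=2p+1$ is odd, $\xi_0=0$, the gaps $d_j$ are $N$-periodic, and $L=d_1+\dots+d_N$. Then $W(t+L)=JW(t)$. Suppose that
\begin{equation}\label{ring}
U=K_{r+v}F(U),\qquad U(t+L)=JU(t),\qquad L=h+r+v .
\end{equation}
Then $x=u_0$ is $2L$-periodic and $u_1(t+r+v)=x(t-h)$. Hence $x$ solves (\ref{eq}).

\begin{lem}\label{orbits}
There is $C_1$, depending only on $f$, such that the following holds for all large $D$ and all $h\ge h_0(D)$. Let $p$ satisfy
\begin{equation}\label{p}
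|(2p+1)D+p\Lambda-h-r|\le2D+\Lambda,
\end{equation}
and let $\sigma$ be an $N$-periodic sequence of zeros and ones with exactly $p$ ones per period. Then there are $s_j$, $v$ and $U$ which satisfy (\ref{close}) and (\ref{ring}).
\end{lem}

\begin{proof}
First fix the $s_j$ and $v\in[-\eps,\eps]$. Let $\mathcal X$ be the space of real continuous functions with $V(t+L)=JV(t)$, with the supremum norm. We identify $\R^N$ with the $N$-periodic sequences. We look for $V\in\mathcal X$ and $\beta\in\R^N$ such that
\begin{equation}\label{LS}
K_{r+v}F(W+V)-(W+V)=\Pi\beta,\qquad \ell_j(V)=0\ \text{ for all }j .
\end{equation}
With $\A_0=K_{r+v}F'(W)$, the first equation reads
\begin{equation}\label{LS2}
(I-\A_0)V+\Pi\beta=H_0+K_{r+v}\big[F(W+V)-F(W)-F'(W)V\big].
\end{equation}
Suppose that $(I-\A_0)V+\Pi\beta=H$ and all $\ell_j(V)=0$. Then (\ref{i1}) gives $\|\beta\|_\infty\le C\|H\|_\infty+o(1)\|V\|_\infty$, and Lemma~\ref{apriori} gives $\|V\|_\infty\le C(\|H\|_\infty+\|\beta\|_\infty)$. Thus
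\[
\|V\|_\infty+\|\beta\|_\infty\le C\|H\|_\infty .
\]
The map $(V,\beta)\mapsto((I-\A_0)V+\Pi\beta,(\ell_j(V))_j)$ is an injective compact perturbation of the identity of $\mathcal X\times\R^N$, so it is invertible. By (\ref{i4}) and the contraction principle, (\ref{LS}) has a unique solution in a closed ball of radius $C_2\eps$, where $C_2$ depends only on $f$. We put $C_1=C_2+1$. Applying $\ell_j$ to (\ref{LS2}), we get
\begin{equation}\label{beta}
\beta_j=v+g(d_j)+o(1)\eps .
\end{equation}
The vector $\beta$ depends continuously on $(s_1,\dots,s_N,v)$. Indeed, the functions $V$ are uniformly Lipschitz by (\ref{LS}). Along a convergent sequence of parameters, every locally uniform limit point of $(V,\beta)$ solves the limiting problem in the same ball, and uniqueness applies.

It remains to achieve $\beta=0$ and $L=h+r+v$. For $i=0,1$, the function $|\kappa|e^{-\alpha(i\Lambda+s)}\sin\omega s$ increases on $[-1/2,1/2]$ and vanishes at $0$. Its inverse $S_i$ is defined on $[-2\theta_0,2\theta_0]$, for some $\theta_0\in(0,1)$ independent of $D$. For $(y_1,\dots,y_N,\theta)\in[-\theta_0,\theta_0]^{N+1}$, put
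\[
v=-\eps\theta,\qquad s_j=S_{\sigma_j}(\theta+y_j/2).
\]
By (\ref{gamma}) and (\ref{beta}), $\beta_j/\eps=y_j/2+o(1)$. So for large $D$, $\beta_j$ has the sign of $y_j$ on the faces $y_j=\pm\theta_0$. On the faces $\theta=\pm\theta_0$ we have $\pm s_j\ge1/C$ for all $j$. By (\ref{p}), $L-h-r-v$ differs from $s_1+\dots+s_N$ by at most $2D+\Lambda+1$. Hence it has the sign of $\theta$ on these faces as soon as $h$, and therefore $N$, is large. By the Poincar\'e--Miranda theorem, the $N+1$ functions have a common zero. We take $U=W+V$.
\end{proof}

\begin{lem}\label{stable}
If $D$ and $N$ are large, then for each solution $x=u_0$ from Lemma~\ref{orbits} the multiplier $1$ over the period $2L$ is algebraically simple. All other multipliers satisfy $|\mu|\le1-\eps/(CN^2)$.
\end{lem}

\begin{proof}
Let $y$ be a solution on $\R$ of the variational equation $y'(t)=-y(t)+f'(x(t-h))y(t-h)$, with $y(t)=O(e^{|t|/2})$ as $t\to-\infty$. By variation of constants,
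\begin{equation}\label{voc}
y(\cdot+L)=K_{r+v}\big(f'(u_0)y\big),\qquad y(\cdot+2L)=K_{r+v}\big(f'(u_1)y(\cdot+L)\big).
\end{equation}
We only need to consider multipliers with $|\mu|\ge\rho^2$. An eigenfunction then extends to a solution $y$ as above, with $y(t+2L)=\mu y(t)$. Choose $\nu\in\Sigma$ with $\nu^2=\mu$, and put $Y=(y,\nu^{-1}y(\cdot+L))$. By (\ref{voc}),
\[
\A Y=\nu Y,\qquad Y(t+L)=\nu JY(t).
\]
If $|\nu|\ge1$, we evaluate the first identity at a maximum of the periodic function $|\nu|^{-t/L}|Y(t)|$. This gives $|\nu|\le\|f'\|_\infty|\nu|^{(r+v)/L}\le\|f'\|_\infty|\nu|^{1/2}$. Thus $\rho\le|\nu|\le C$ in all cases, and the norms $\|Y\|_k$ are finite when $N$ is large.

\emph{The multiplier $1$.} If $\nu=1$, then (\ref{shape}) shows that $y$ is a multiple of $x'$. If the multiplier were not algebraically simple, there would be a real solution $y$, of linear growth, with $y(t+2L)=y(t)+2x'(t)$. By (\ref{voc}), the function $Z=(y,\,y(\cdot+L)-u_1')$ would satisfy
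\[
Z-\A Z=-U',\qquad Z(\cdot+L)=J(Z+U').
\]
By the first identity and (\ref{phase}), the sequence $\eta_j(Z)$ is decreasing. By the second, $\eta_{j+N}(Z)=\eta_j(Z)+1$. This is a contradiction.

\emph{The other multipliers.} Let $\tau=\nu-1\ne0$ and $\eta_j=\eta_j(Y)$. Then $\eta_{j+N}=\nu\eta_j$, and by Lemma~\ref{apriori} the $\eta_j$ are not all zero. Choose $k$ which maximizes the periodic sequence $|\nu|^{-j/N}|\eta_j|$, and normalize $Y$ so that $\eta_k=1$. Then
\begin{equation}\label{max}
|\eta_j|\le|\nu|^{(j-k)/N}\quad\text{for all }j .
\end{equation}
For large $N$, Lemma~\ref{apriori} now gives $\|Y\|_j\le C$ for $k\le j\le k+N$. Since $Y-\A Y=-\tau Y$, Theorem~\ref{T3} yields
\begin{equation}\label{first}
\gamma_j(\eta_{j-1}-\eta_j)=\tau\big(\eta_j+o(1)\big),\qquad k\le j\le k+N,
\end{equation}
and also $\|\Im Y\|_k\le\|Y-U'\|_k\le C|\tau|/\eps$.

When $\tau$ is almost purely imaginary, the error in (\ref{first}) is too large to decide stability. We therefore apply (\ref{phase}) once more, to the real function $\Re Y$. Here $H=-\Re\tau\,\Re Y+\Im\tau\,\Im Y$. So $\eta_k(H)=-\Re\tau$ and $\|H\|_k\le C(|\Re\tau|+|\tau|^2/\eps)$, and we get
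\[
\gamma_k(\Re\eta_{k-1}-1)=\Re\tau+o(1)\big(|\Re\tau|+|\tau|^2/\eps\big).
\]
We combine this with (\ref{first}) for $j=k$ and with the identities
\[
|\eta_{k-1}|^2-1=2(\Re\eta_{k-1}-1)+|\eta_{k-1}-1|^2,\qquad 2\Re\tau=|\mu|-1-|\tau|^2 .
\]
Since $\gamma_k$ is of order $\eps=o(1)$, inequality (\ref{max}) gives
\[
|\mu|^{-1/N}-1\ \ge\ |\eta_{k-1}|^2-1=(1+o(1))\frac{|\mu|-1}{\gamma_k}+(1+o(1))\frac{|\tau|^2}{\gamma_k^2}.
\]
This is impossible if $|\mu|\ge1$. For $\rho^2\le|\mu|<1$, the left-hand side is at most $C(1-|\mu|)$. Therefore
\begin{equation}\label{second}
|\tau|^2\le C\eps(1-|\mu|).
\end{equation}

Finally, $\eta_k-\eta_{k+N}=-\tau$, so summation of (\ref{first}) gives
\[
\sum_{j=k+1}^{k+N}\frac{\eta_j+o(1)}{\gamma_j}=-1 .
\]
Hence $|\eta_j-1|>1/2$ for at least one of these $j$. On the other hand, (\ref{first}) shows that $|\eta_j-1|\le CN|\tau|/\eps$. Thus $|\tau|\ge\eps/(CN)$, and (\ref{second}) completes the proof.
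\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $D$ so large that Lemmas~\ref{orbits} and \ref{stable} and the estimates below hold. This choice does not depend on $h$. For each large $h$, choose $p$ satisfying (\ref{p}). Up to shifts, the number of sequences $\sigma$ allowed in Lemma~\ref{orbits} is at least
\[
\frac1{2p+1}\binom{2p+1}{p}\ge2^{p-1}\ge e^{ch}.
\]
We take one solution $x$ for each class. Both $N$ and $L$ are of order $h$, so Lemma~\ref{stable} gives $(2L)^{-1}\ln|\mu|\le-ch^{-3}$. A periodic orbit whose multiplier $1$ is simple, and whose other multipliers lie inside the unit circle, is exponentially stable with asymptotic phase \cite[Section 10.3]{hl}. This proves (1). At the midpoints of consecutive gaps, $x$ is alternately $a+o(1)$ and $b+o(1)$. This proves (2).

To prove (3), note that $x$ is within $(b-a)/4$ of $a$ and of $b$, alternately, on the intervals $[\xi_{j-1}+T,\xi_j-T]$. This follows from Theorem~\ref{T2}(4) and (\ref{close}). The window $[\xi_1-D/2,\,\xi_1-D/2+h]$ contains $[\xi_1-T,\xi_N+T]$. Suppose that a translate $\tilde x$ of one of our solutions satisfies $|x-\tilde x|<(b-a)/2$ on this window.

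Comparing the values at $\xi_j\pm T$, we see that $\tilde x$ has a layer centred within $2T$ of $\xi_j$, for each $j=1,\dots,N$. These layers are consecutive, because $D$ is large. So the corresponding gaps of $x$ and $\tilde x$ differ by at most $4T<\Lambda-1$. The two sequences $\sigma$ therefore agree, after a shift, at $N-1$ consecutive places. Both have $p$ ones per period, so they belong to the same class. Hence $\tilde x$ is a translate of $x$. This proves (3), and shows that the orbits are distinct.
\end{proof}

\section{Remarks and discussion}\label{last}

We first verify Corollary~\ref{cor}. For the three functions in (\ref{models}), the point $x_c$ equals $(n-1)^{-1/n}$, $1$ and $\pi/2$, respectively. In the last case we work on $(0,\pi)$, with $\zeta<\pi$. With $y=(n-1)x^n$, the Schwarzians are
\[
-\frac{ny\,((n-2)y+2n+2)}{2x^2(y-1)^2},\qquad -\frac{x^2-4x+6}{2(x-1)^2},\qquad -1-\frac32\tan^2x ,
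\]
and all of them are negative. The ratio $u=f(x_c)/x_c$ equals $(n-1)\zeta/n$, $\zeta/e$ and $2\zeta/\pi$, and the ratio $f^2(x_c)/x_c$ equals
\begin{equation}\label{ratio}
\frac{nu^2}{n-1+u^n},\qquad u^2e^{1-u},\qquad u\sin\frac{\pi u}2 .
\end{equation}
Each function in (\ref{ratio}) has value $1$ and positive derivative at $u=1$, and tends to $0$ at the right end of its domain. Its logarithm is strictly concave in $\ln u$. Hence it returns to the value $1$ at exactly one point $u_*>1$, and it is less than $1$ beyond that point. This defines $\zeta_*$, and \textbf{(H)} holds there with $a_*=x_c$. For instance, $\zeta_*=4/\sqrt3$ for the Mackey--Glass equation with $n=4$, $\zeta_*\approx9.549$ for Nicholson's equation (compare \cite{lr}), and $\zeta_*\approx2.443$ for Ikeda's equation.

For $\zeta$ slightly larger than $\zeta_*$, the function $x-f^2(x)$ is positive at $x_c$ and increasing near $x_c$. So its zero $a$ lies to the left of $x_c$, and $f'(a)>0>f'(b)$. Thus $m<0$, and Theorem~\ref{T1} applies. This proves Corollary~\ref{cor}.

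The same argument covers the classical Mackey--Glass value $\zeta=2$, with $n$ as the parameter. The first function in (\ref{ratio}) is then greater than $1$ for $n=4$ and less than $1$ for $n=5$. Hence Theorem~\ref{T1} applies on an open interval of exponents inside $(4,5)$.

In all these cases the $2$-cycle of $f$ is still strongly attracting, so the multistability does not come from higher periods or chaos of the interval map. It comes from the sign of $m$, which makes the tail of each layer oscillate.

Several questions remain open. First, we have no explicit value of $\zeta^*$, and the result says nothing about the parameters at which chaos is observed numerically. Sections 3 and 4 use only the conclusions of Theorem~\ref{T2}. To enlarge the interval, it would therefore be enough to study a single transition layer.

Second, our constant $c$ tends to zero as $\zeta\downarrow\zeta_*$, because $\Lambda\ge2\pi/\sqrt{|m|}$. It would be interesting to know whether the true exponential growth rate is of order $\sqrt{\zeta-\zeta_*}$.

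Finally, we have not estimated the basins of attraction. For the storage of information, one would like to know whether they contain balls of $C[-h,0]$ with a radius independent of $h$.

\begin{thebibliography}{99}

\bibitem{amil} P. Amil, C. Cabeza, C. Masoller, A.C. Mart\'{\i}, Organization and identification of solutions in the time-delayed Mackey--Glass model, Chaos 25 (2015) 043112.

\bibitem{bkv} F.A. Bartha, T. Krisztin, A. V\'{\i}gh, Stable periodic orbits for the Mackey--Glass equation, J. Differential Equations 296 (2021) 15--49.

\bibitem{bks} G. Benedek, T. Krisztin, R. Szczelina, Stable periodic orbits for delay differential equations with unimodal feedback, arXiv:2407.18016.

\bibitem{clm} S.-N. Chow, X.-B. Lin, J. Mallet-Paret, Transition layers for singularly perturbed delay differential equations with monotone nonlinearities, J. Dynam. Differential Equations 1 (1989) 3--43.

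\bibitem{cer} P. Coullet, C. Elphick, D. Repaux, Nature of spatial chaos, Phys. Rev. Lett. 58 (1987) 431--434.

\bibitem{fz} J. Fang, X.-Q. Zhao, Bistable traveling waves for monotone semiflows with applications, J. Eur. Math. Soc. 17 (2015) 2243--2288.

\bibitem{hl} J.K. Hale, S.M. Verduyn Lunel, Introduction to Functional Differential Equations, Springer, New York, 1993.

\bibitem{ika} K. Ikeda, K. Kondo, O. Akimoto, Successive higher-harmonic bifurcations in systems with delayed feedback, Phys. Rev. Lett. 49 (1982) 1467--1470.

\bibitem{im} K. Ikeda, K. Matsumoto, High-dimensional chaotic behavior in systems with time-delayed feedback, Physica D 29 (1987) 223--235.

\bibitem{il} A.F. Ivanov, J. Losson, Stable rapidly oscillating solutions in delay differential equations with negative feedback, Differential Integral Equations 12 (1999) 811--832.

\bibitem{lin} X.-B. Lin, Using Melnikov's method to solve Silnikov's problems, Proc. Roy. Soc. Edinburgh Sect. A 116 (1990) 295--325.

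\bibitem{lr} E. Liz, G. R\"ost, On the global attractor of delay differential equations with unimodal feedback, Discrete Contin. Dyn. Syst. 24 (2009) 1215--1224.

\bibitem{ltt} E. Liz, E. Trofimchuk, S. Trofimchuk, Mackey--Glass type delay differential equations near the boundary of absolute stability, J. Math. Anal. Appl. 275 (2002) 747--760; arXiv:math/0111318.

\bibitem{lml} J. Losson, M.C. Mackey, A. Longtin, Solution multistability in first-order nonlinear differential delay equations, Chaos 3 (1993) 167--176.

\bibitem{mpn} J. Mallet-Paret, R.D. Nussbaum, Global continuation and asymptotic behaviour for periodic solutions of a differential-delay equation, Ann. Mat. Pura Appl. 145 (1986) 33--128.

\bibitem{mps} J. Mallet-Paret, G.R. Sell, The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay, J. Differential Equations 125 (1996) 441--489.

\bibitem{ml} B. Mensour, A. Longtin, Controlling chaos to store information in delay-differential equations, Phys. Lett. A 205 (1995) 18--24.

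\bibitem{niz} M. Nizette, Stability of square oscillations in a delayed-feedback system, Phys. Rev. E 70 (2004) 056204.

\bibitem{rw} G. R\"ost, J. Wu, Domain-decomposition method for the global dynamics of delay differential equations with unimodal feedback, Proc. R. Soc. A 463 (2007) 2655--2669.

\bibitem{sand} B. Sandstede, Stability of multiple-pulse solutions, Trans. Amer. Math. Soc. 350 (1998) 429--472.

\bibitem{swly} J. Sieber, M. Wolfrum, M. Lichtner, S. Yanchuk, On the stability of periodic orbits in delay equations with large delay, Discrete Contin. Dyn. Syst. 33 (2013) 3109--3134.

\bibitem{stoffer} D. Stoffer, Delay equations with rapidly oscillating stable periodic solutions, J. Dynam. Differential Equations 20 (2008) 201--238.

\bibitem{vas} G. Vas, Infinite number of stable periodic solutions for an equation with negative feedback, Electron. J. Qual. Theory Differ. Equ. 2011, No. 18, 1--20.

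\bibitem{yp} S. Yanchuk, P. Perlikowski, Delay and periodicity, Phys. Rev. E 79 (2009) 046221.

\bibitem{zm} S. Zelik, A. Mielke, Multi-pulse evolution and space-time chaos in dissipative systems, Mem. Amer. Math. Soc. 198 (2009), no. 925.

\end{thebibliography}

\end{document}
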